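\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\K{\mathcal{K}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ul}{ul}

\begin{document}
\title{Magnetic Energy Grows as the Four Thirds Power of Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a knot type $\K$ and an integer $h$, let $m_\K(h)$ be Moffatt's ground state energy of a magnetic flux tube whose field lines have type $\K$ and link each other $h$ times. The known lower bounds for $m_\K(h)$ are linear in $|h|$, whereas explicit tubes have energy of order $|h|^{4/3}$. We prove that $4/3$ is the true exponent for every knot. More precisely, $|h-s(\K)|\le 1+55\,m_\K(h)^{3/4}$ and $|h+2\sigma(\K)|\le 1+110\,m_\K(h)^{3/4}$, where $s$ is the Rasmussen invariant and $\sigma$ is the signature. It follows that the least energy of the $(2,q)$ torus knot, over all integer twists, is of order $q^{4/3}$.
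\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A magnetic field in a perfectly conducting incompressible fluid is carried along by the flow, so a tube of field lines keeps its volume $V$, its flux $\Phi$, its knot type $\K$ and its twist $h$. The tube loses energy by contracting until its topology stops it. Moffatt \cite{Mo} wrote the lowest attainable energy as $m_\K(h)\Phi^2V^{-1/3}$, and proposed the function $m_\K$ as a measure of the complexity of $\K$. This function has proved hard to estimate, even for the unknot. Arnold's helicity inequality \cite{Ar}, in the form given by Freedman and He \cite{FH}, yields $m_\K(h)\ge c|h|$. Freedman and He also bounded $m_\K(h)$ below by a multiple of the asymptotic crossing number of $\K$, which is at least $2g(\K)-1$. From the other side, Chui and Moffatt \cite{CM} and Maggioni and Ricca \cite{MR} computed energies of tubes with circular cross sections. Such tubes give upper bounds only, and these are of order $|h|^{4/3}$ for large $|h|$. The question that remains is whether a strongly twisted tube can do much better by coiling, flattening and folding. To our knowledge no lower bound growing faster than $|h|$ has been obtained. None can come from the average crossing number of the field lines, on which the bounds of \cite{FH} rest, since that number is $O(|h|)$ for suitable tubes.

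In this paper we show that $m_\K(h)$ is of order $|h|^{4/3}$ for every $\K$, as $h$ runs through the integers. These are the twists for which every field line closes after one turn. We also find the order of $m_\K(h)$ for the $(2,q)$ torus knots, uniformly in $q$ and $h$, and we give an application to Hopf solitons.

The main idea comes from Diao's proof that the braid index bounds the ropelength from below \cite{D1}. He cuts a lattice link into vertical columns, observes that the arcs in a column lie in disjoint slabs, and reroutes them so that the number of Seifert circles is bounded by the number of arcs, however many crossings there are. He then gains by reversing the orientations of components, a device that he later applied to parallel copies of a knot \cite{D2}. A field line, however, has no thickness, and it may be entangled with itself on arbitrarily small scales at no cost in energy. We therefore apply Diao's method to two field lines at once, and to a combination of invariants in which the self-entanglement of each line cancels. Averaging over pairs of field lines is taken from \cite{Ar,FH}, and pushing a curve onto a randomly placed grid is taken from Federer and Fleming \cite{FF}. For very long orbits of a vector field, the signature and the Rasmussen invariant were related to helicity by Gambaudo and Ghys \cite{GG} and by Baader \cite{Ba}. Our inequalities may be viewed as counterparts of these relations for closed lines, with an error controlled by the energy.

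\section{Woven links and their defects}\label{s2}

Links are oriented, and $-L$ denotes $L$ with all orientations reversed. For a diagram $D$, let $w(D)$ be its writhe and $o(D)$ its number of Seifert circles. Let $s$ be the Rasmussen invariant \cite{Ra}, extended to links as in \cite{BW}, and let $\sigma$ be the signature. The positive trefoil has $s=2$ and $\sigma=-2$. We put $\nu=s-1$, and $\nu=\sigma=0$ for the empty link. We will use the following known facts.

(F1) Both $\nu$ and $\sigma$ are additive under split union, take the same value on $L$ and $-L$, and change by at most $1$ under an oriented band move \cite{BW,Mu}. Hence they change by at most $2$ under a crossing change. The unknot has $\nu=-1$ and $\sigma=0$.

(F2) If $D$ is a diagram of $L$, then $|\nu(L)-w(D)|\le o(D)$. The inequality $\nu(L)\ge w(D)-o(D)$ is the Bennequin inequality for $s$ \cite{Pl,Sh}. It holds for links because Lee's canonical generator has filtration level at least $w(D)-o(D)$. The other inequality follows from it, since $\nu(L)+\nu(\overline L)\le 0$ for the mirror image $\overline L$ \cite{BW}.

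(F3) If $F$ is a checkerboard surface of a diagram $D$ of $L$, and $G_F$ is its Gordon--Litherland form on $H_1(F)$, then by \cite{GL}
$$
\sigma(L)+\tfrac12 w(D)=\operatorname{sign}(G_F)-\tfrac12\sum_c\eta(c).
$$
Here $\eta(c)=\pm1$ is the handedness of the half twist of $F$ at the crossing $c$. The right side does not involve the orientation of $L$.

\begin{definition}
A {\em colored link} is a link $L$ divided into two sublinks $L_1$ and $L_2$, its {\em colors}. A crossing between $L_1$ and $L_2$ is called {\em mixed}. The {\em defects} of $L$ are
\begin{align*}
\Delta_s(L)&=\nu(L)-\nu(L_1)-\nu(L_2)-2\lk(L_1,L_2),\\
\Delta_\sigma(L)&=\sigma(L)-\sigma(L_1)-\sigma(L_2)+\lk(L_1,L_2).
\end{align*}
\end{definition}

If $D$ is a diagram of $L$ with subdiagrams $D_1$ and $D_2$, then
\begin{equation}\label{writhe}
w(D)=w(D_1)+w(D_2)+2\lk(L_1,L_2).
\end{equation}

\begin{lemma}\label{moves}
{\em (i)} A mixed crossing change alters each defect by at most $4$.

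{\em (ii)} Consider a band move on one color, along a band that misses the other color. It alters $\Delta_\sigma$ by at most $2$, whether or not it respects orientations, and $\Delta_\sigma$ is independent of the orientation of $L$. If the move is oriented, it alters $\Delta_s$ by at most $2$.

{\em (iii)} The defects are unchanged by deleting a sublink of one color that lies in a ball missing the rest of $L$.
\end{lemma}

\begin{proof}
A mixed crossing change preserves $L_1$ and $L_2$ and changes their linking number by $1$, so (i) follows from (F1). Part (iii) is additivity. An oriented band move on one color preserves the linking number, so the claim about $\Delta_s$ in (ii) also follows from (F1).

For $\Delta_\sigma$, write $\mu(D)$ for the quantity in (F3). By \eqref{writhe} we have $\Delta_\sigma=\mu(D)-\mu(D_1)-\mu(D_2)$, which is independent of orientations. After an isotopy, the band is a small flat rectangle in a face of $D$. The move then keeps every crossing, and it attaches a band to the checkerboard surface or removes one. Thus one of the two forms $G_F$ is the restriction of the other to a subspace of codimension at most one, and $\mu(D)$ changes by at most $1$. The same holds for the subdiagram that carries the band, while the other subdiagram is unchanged.
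\end{proof}

\begin{definition}
A {\em stacked diagram} in a rectangle $R$ consists of finitely many oriented simple arcs, called {\em cords}, with distinct end points on $\partial R$. The cords are ordered, and at each crossing the earlier cord passes under the later one. The diagram is {\em circling} if each cord misses the center of $R$, and the polar angle about the center increases strictly along the cord, by less than $2\pi$ in all.
\end{definition}

Stacked diagrams are the special cord diagrams of \cite{D1}. Their cords can be placed in disjoint horizontal slabs, so replacing a cord by another simple arc with the same ends is an isotopy. The next lemma is a variant of the main lemma of \cite{D1}. We need one rerouting that works for all subsets of the cords at once.

\begin{lemma}\label{circling}
The cords of a stacked diagram can be rerouted to make it circling. If we select any $k$ cords of a circling diagram and smooth the crossings among them according to the orientations, we obtain $k$ arcs and at most $k$ circles.
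\end{lemma}

\begin{proof}
Draw each cord counterclockwise about the center from its initial point to its terminal point, in general position with the others. After smoothing, the polar angle still increases along every curve. Each circle therefore meets a fixed generic ray from the center. The $k$ cords meet this ray at most $k$ times. The number of arcs is $k$ because there are $2k$ end points.
\end{proof}

Fix $0<\epsilon<1/4$. The lines $x_j\in\Z\pm\epsilon$, $j=1,2$, cut the $x_1x_2$-plane into {\em small squares} around the lattice points, {\em large squares}, and {\em thin rectangles}. The {\em column} over one of these closed regions is its product with the $x_3$-axis.

\begin{definition}\label{woven}
A colored link is {\em woven with $N$ strands} if the following conditions hold: (i) $L_1$ misses the columns over the large squares, and $L_2$ misses the columns over the small squares; (ii) over each thin rectangle the link consists of straight segments, the {\em strands}, which lie in disjoint horizontal slabs; (iii) each strand of $L_1$ joins the two short sides of its rectangle, and each strand of $L_2$ joins the two long sides; (iv) there are $N$ strands in all. We allow the whole grid to be translated.
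\end{definition}

The column over a square contains only one color, but the tangle in it may be arbitrarily complicated.

\begin{lemma}\label{main}
If $L$ is woven with $N$ strands, then $|\Delta_s(L)|\le 8N$ and $|\Delta_\sigma(L)|\le 3N$.
\end{lemma}

\begin{proof}
After a small perturbation the vertical projection is regular, and the strands over each thin rectangle form a stacked diagram.

We start with $\Delta_s$. Consider the tangle $T$ over a square. It has $n$ entering and $n$ leaving ends, for some $n\ge0$, and it may have closed components. Join the entering ends to the leaving ends by the cords of a circling stacked diagram $S$. Put these cords at distinct heights, and slide the ends of $T$ vertically to the same heights. Within its own level, the $j$-th cord is parallel to an arc $\delta_j$ in the wall of the column, and these arcs are disjoint. Truncate the column to a ball containing $T$, and take a collar of its boundary that meets $T$ in $2n$ product arcs. In the collar, perform the $n$ oriented band moves along the bands $\delta_j\times[1/3,2/3]$. On the outer side they leave the tangle $S$. On the inner side they leave a link of one color in a smaller ball, which we delete.

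Do this for all squares. Since the strands have $2N$ ends, we use $N$ band moves, and $\Delta_s$ changes by at most $2N$ by Lemma \ref{moves}. Next make the diagrams in the thin rectangles circling, which is an isotopy. Let $L'$ be the resulting colored link and $D'$ its diagram. It has $N$ cords in thin rectangles and $N$ cords in squares. By Lemma \ref{circling}, at most $2N$ Seifert circles lie within a single region. Every other Seifert circle contains one of the $N$ smoothed arcs in the thin rectangles. Thus $o(D')\le3N$. If $N_i$ strands have color $i$, the same count gives $o(D'_i)\le 3N_i$. Now (F2) and \eqref{writhe} yield
$$
|\Delta_s(L')|\le o(D')+o(D_1')+o(D_2')\le 6N,
$$
and hence $|\Delta_s(L)|\le 8N$.

For $\Delta_\sigma$ we return to $L$ and ignore orientations. Consider a thin rectangle with $n$ strands. Two strands of different colors cross exactly once. If they are adjacent in the stacking order, one mixed crossing change exchanges them. If two adjacent strands have the same color, a band move in their common slab turns them into two arcs running along opposite sides of the rectangle. These arcs can be pushed into the neighboring squares of that color.

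While at least three strands remain, two of the top three have the same color. We make these two adjacent by at most one exchange and remove them by one band move. When at most two remain, at most one more exchange ensures that $L_1$ passes over $L_2$ in this rectangle. We have used at most $n/2$ crossing changes and $n/2$ band moves. Once all rectangles have been treated, $L_1$ passes over $L_2$ at every mixed crossing. The colors are then split from each other, so $\Delta_\sigma=0$. Lemma \ref{moves} gives $|\Delta_\sigma(L)|\le 4(N/2)+2(N/2)=3N$.
\end{proof}

\section{Twist bounds the energy from below}\label{s3}

We begin by weaving an arbitrary smooth colored link. The cost is measured by its length and by how closely the two colors approach each other. Integrals along curves are taken with respect to arclength.

\begin{lemma}\label{weave}
Let $L=L_1\cup L_2$ be a smooth colored link of total length $\Lambda$. For $r>0$ put
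$$
I_r=\iint_{\{(x,y)\in L_1\times L_2:\ |x-y|\le 2r\}}\frac{dx\,dy}{|x-y|^2}.
$$
Then $|\Delta_s(L)|$ and $|\Delta_\sigma(L)|$ are at most $12\Lambda/r+5I_r$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. It suffices to treat polygonal links whose projections to the $x_1x_3$-plane and the $x_2x_3$-plane are regular. Indeed, $L$ is a limit of such links of the same type, obtained by perturbing inscribed polygons, and the integrand of $I_1$, extended by zero, is bounded and upper semicontinuous near $L_1\times L_2$.

Let $g$ be the increasing homeomorphism of $\R$ with $g(\xi+1)=g(\xi)+1$ that maps $[-\frac12+\epsilon,\frac12-\epsilon]$ linearly onto $[-\epsilon,\epsilon]$, and $[\frac12-\epsilon,\frac12+\epsilon]$ linearly onto $[\epsilon,1-\epsilon]$. Put $g_t(\xi)=(1-t)\xi+tg(\xi)$ for $0\le t\le 1$. Then $|g(\xi)-\xi|\le\frac12$, and the mean of $g_t'$ over a period is $1$. Choose $a$ uniformly in $[0,1]^2$ and, independently, $u$ uniformly in the unit ball of $\R^3$. Define homeomorphisms of $\R^3$ by
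$$
P_t(x)=\bigl(a_1+g_t(x_1-a_1),\ a_2+g_t(x_2-a_2),\ x_3\bigr).
$$
We keep $L_2$ fixed and move $L_1$, first through the links $L_1+tu$ and then through the links $P_t(L_1)+u$. By Sard's theorem, almost surely the moving link meets $L_2$ a finite number $X$ of times, each time in a mixed crossing change.

A collision in the first stage is a pair $(x,y)\in L_1\times L_2$ with $|x-y|\le1$ and $(y-x)/|y-x|=u/|u|$. The map $(x,y)\mapsto(y-x)/|y-x|$ has Jacobian at most $|x-y|^{-2}$. So the expected number of these collisions is at most $I_1/4\pi$.

A collision in the second stage is a solution $(x,y,t)$ of $y-P_t(x)=u$. Since $|P_t(x)-x|\le1/\sqrt2$, every solution has $|x-y|\le2$. The Jacobian of $(x,y,t)\mapsto y-P_t(x)$ is at most $|\partial_xP_t|\,|\partial_tP_t|$, where $\partial_x$ is the derivative along the unit tangent $\dot x$ of $L_1$. We have $|\partial_tP_t|\le1/\sqrt2$, and the mean of $|\partial_xP_t|$ over $a$ is at most $|\dot x_1|+|\dot x_2|+|\dot x_3|\le\sqrt3$. Applying the area formula in the variable $u$ and then averaging over $a$, we find that the expected number of these collisions is at most
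$$
\frac{3}{4\pi}\cdot\frac{\sqrt3}{\sqrt2}\iint_{|x-y|\le2}dx\,dy\le\frac{3\sqrt6}{2\pi}I_1 .
$$
The two stages together give $\mathbb{E}X\le\frac54I_1$, for every $\epsilon$.

Let $N$ be the number of intersections of the original $L_1$ with the planes $x_j\in a_j+\frac12+\Z$, plus the number of intersections of $L_2$ with the planes $x_j\in a_j+u_j+\Z$, where $j=1,2$. Averaging over $a$ gives $\mathbb{E}N\le\sqrt2\Lambda$. Almost surely, each color avoids the vertical lines in which its planes meet, and has no vertex on its planes. Almost surely also, the intersection points of one color with one plane have distinct heights, and the heights for $L_1$, shifted by $u_3$, differ from those for $L_2$.

For such $(a,u)$ and all sufficiently small $\epsilon$, the link $(P_1(L_1)+u)\cup L_2$ is woven with $N$ strands, for the grid translated by $(a_1+u_1,a_2+u_2)$. Its strands come from the short pieces of $L_1$ and $L_2$ that lie within $\epsilon$ of their planes. So the probability $p_\epsilon$ that this link is woven with $N$ strands tends to $1$ as $\epsilon\to0$. On that event, Lemmas \ref{moves} and \ref{main} show that each defect $\Delta$ of the original link satisfies $|\Delta|\le8N+4X$. Therefore $p_\epsilon|\Delta|\le 8\sqrt2\Lambda+5I_1$, and we let $\epsilon\to0$.
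\end{proof}

\begin{definition}
Let $U$ be a round closed disk of area $V$, and let $f:(\R/\Z)\times U\to\R^3$ be a smooth embedding with Jacobian $1$. The {\em flux tube} of flux $\Phi>0$ defined by $f$ is the field $B=(\Phi/V)f_*(\partial_\theta)$, extended by zero, where $\theta$ is the coordinate on $\R/\Z$. Its field lines are the curves $\ell_y=f((\R/\Z)\times\{y\})$. They share a knot type $\K$, and any two of them have the same linking number $h$, the {\em twist}. We put
$$
m_\K(h)=\inf\ \Phi^{-2}V^{1/3}\int_{\R^3}|B|^2,
$$
where the infimum is over all flux tubes of type $\K$ and twist $h$.
\end{definition}

This class of fields is preserved by volume preserving deformations of space. No restriction is placed on the shape of the cross sections.

Give $U$ the measure $dy$ equal to $\Phi/V$ times area, so that its total mass is $\Phi$. For every measurable $\psi\ge0$ on $\R^3$, a change of variables gives
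\begin{equation}\label{coarea}
\int_U\Bigl(\int_{\ell_y}\psi\Bigr)dy\le\int_{\R^3}\psi\,|B|,
\end{equation}
in fact with equality. Choose $y,y'\in U$ independently at random, and apply Lemma \ref{weave} to the colored link $L=\ell_y\cup-\ell_{y'}$. By \eqref{coarea}, the mean of $\Lambda$ is at most $2\|B\|_1/\Phi$. By \eqref{coarea} applied twice and Young's inequality, the mean of $I_r$ is at most
$$
\frac1{\Phi^2}\iint_{|x-x'|\le2r}\frac{|B(x)|\,|B(x')|}{|x-x'|^2}\,dx\,dx'\le\frac{8\pi r\,\|B\|_2^2}{\Phi^2},
$$
where the integral is over $\R^3\times\R^3$. The mean of $|\Delta(L)|$, for either defect, is thus at most $24\|B\|_1/(r\Phi)+40\pi r\|B\|_2^2/\Phi^2$. We choose $r$ to make the two terms equal. Since $2\sqrt{960\pi}<110$, we obtain
\begin{equation}\label{mean}
\mathbb{E}\,|\Delta(\ell_y\cup-\ell_{y'})|\le110\,\Phi^{-3/2}\|B\|_1^{1/2}\|B\|_2 .
\end{equation}
As $\|B\|_1\le V^{1/2}\|B\|_2$, the right side is at most $110\,(\Phi^{-2}V^{1/3}\|B\|_2^2)^{3/4}$.

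It remains to compute the defects. The link $L$ bounds the annulus $f((\R/\Z)\times[y,y'])$. Cutting this annulus along a spanning arc is an oriented band move that produces an unknot. By (F1), $-2\le\nu(L)\le0$ and $|\sigma(L)|\le1$. The two colors have linking number $-h$, so
$$
\Delta_s(L)=2\bigl(h-s(\K)\bigr)+\nu(L)+2,\qquad \Delta_\sigma(L)=\sigma(L)-\bigl(h+2\sigma(\K)\bigr).
$$
Substituting in \eqref{mean} and taking the infimum over all tubes, we arrive at our main result.

\begin{theorem}\label{T1}
For every knot type $\K$ and every integer $h$,
$$
|h-s(\K)|\le1+55\,m_\K(h)^{3/4}\quad\text{and}\quad|h+2\sigma(\K)|\le1+110\,m_\K(h)^{3/4}.
$$
\end{theorem}

Thin round tubes show that the exponent is best possible. The construction is the familiar one (compare \cite{CM}), and we include it because we need uniform constants. Let $\gamma$ be a smooth knot of type $\K$ and length $\Lambda$, parametrized by arclength $t$. Let $(e_1,e_2)$ be an orthonormal normal frame, with $(\gamma',e_1,e_2)$ positively oriented, whose push-off links $\gamma$ exactly $h_0$ times. Suppose that the normal tube of radius $1$ is embedded, and that the first and second derivatives of $e_1$ and $e_2$ have norm at most $1$. Any smooth framed knot satisfies this after being enlarged.

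The map $(t,v_1,v_2)\mapsto\gamma+v_1e_1+v_2e_2$ has Jacobian $J=1+v_1\langle e_1',\gamma'\rangle+v_2\langle e_2',\gamma'\rangle$, which lies in $[\frac12,\frac32]$ for $|v_1|,|v_2|\le\frac14$. Replace the coordinate $v_1$ by $\int_0^{v_1}J\,dv_1$. This gives an embedding $F$ of $(\R/\Lambda\Z)\times\{z\in\mathbb{C}:|z|\le\frac18\}$ with Jacobian $1$, whose derivative is bounded by an absolute constant. Put $k=h-h_0$ and $\rho=\Lambda/(8\Lambda+8|k|)$, and define
$$
f(\theta,y)=F\bigl(\Lambda\theta,\ e^{2\pi ik\theta}y/\sqrt\Lambda\bigr),\qquad |y|\le\rho\sqrt\Lambda .
$$
This tube has twist $h$ and volume $V=\pi\rho^2\Lambda$, and $|\partial_\theta f|\le C_1\Lambda$ for an absolute constant $C_1$. Hence $\Phi^{-2}V^{1/3}\int|B|^2\le C_1^2\Lambda^2V^{-2/3}$. With an absolute constant $C$, we get
\begin{equation}\label{upper}
m_\K(h)\le C\,(\Lambda+|h-h_0|)^{4/3}.
\end{equation}
Together with Theorem \ref{T1}, this determines the order of growth.

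\begin{theorem}\label{T2}
There is a constant $C$ such that, for every knot type $\K$,
$$
55^{-4/3}\le\liminf_{|h|\to\infty}\frac{m_\K(h)}{|h|^{4/3}}\le\limsup_{|h|\to\infty}\frac{m_\K(h)}{|h|^{4/3}}\le C,
$$
where $h$ runs through the integers.
\end{theorem}

The constants in Theorem \ref{T1} do not depend on the knot, so the theorem also applies when the knot varies.

\begin{example}
For the unknot, $m_\K(h)\ge((|h|-1)/55)^{4/3}$ whenever $h\neq0$. For large $|h|$, a twisted round ring therefore has the least possible energy up to a bounded factor. No amount of kinking or supercoiling brings it down to the linear bound given by helicity.
\end{example}

\begin{example}\label{E2}
Let $\K$ be the positive $(p,q)$ torus knot, $2\le p<q$. Draw it in the standard way on a torus of revolution with radii $Ap$ and $3Aq$, and let $e_1$ be the normal to the torus. Its length is of order $Apq$, neighboring strands are at a distance of order $A$, and $h_0=pq$. For a large absolute constant $A$, the hypotheses of \eqref{upper} hold. Thus $m_\K(h)\le C'(pq+|h|)^{4/3}$ with $C'$ absolute. On the other hand $s(\K)=(p-1)(q-1)$ by \cite{Ra}, so $s(\K)-1\ge pq/6$. By Theorem \ref{T1}, $m_\K(h)$ is of order $(pq+|h|)^{4/3}$ for all $h\le0$. In particular the tube of zero helicity has ground state energy of order $(pq)^{4/3}$, where the bound of \cite{FH} is of order $pq$.
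\end{example}

\begin{example}
If $\K$ is alternating, then $s(\K)=-\sigma(\K)$ by \cite{Ra}. The two inequalities of Theorem \ref{T1} then combine to give
$$
|h|+|\sigma(\K)|\le5+385\,m_\K(h)^{3/4}.
$$
The $(2,q)$ torus knot has $|\sigma|=q-1$. With the upper bound of Example \ref{E2}, we see that its energy $m_\K(h)$ is of order $(q+|h|)^{4/3}$, uniformly for $q+|h|\ge7$. So its least energy over all integer twists is of order $q^{4/3}$. The bound of \cite{FH} is of order $q$ here.
\end{example}

\section{Further discussions}\label{s4}

Inequality \eqref{mean} used nothing about the curves $\ell_y$ except \eqref{coarea}, so it applies to other fields with closed lines. In the Faddeev model, a map $\mathbf n:\R^3\to S^2$ that tends to a constant at infinity has energy
$$
\mathcal{E}(\mathbf n)=\int_{\R^3}|\nabla\mathbf n|^2+|B|^2,
$$
where $B$ is the vector field dual to the pullback of the area form. The least energy for Hopf invariant $Q$ is of order $|Q|^{3/4}$ \cite{VK,LY}. Faddeev and Niemi \cite{FN} proposed that the model has knotted solitons, and in the simulations of Battye and Sutcliffe \cite{BS} rings give way to links and knots as $Q$ grows. Our method gives a reason for this.

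Suppose that $\mathbf n$ is smooth. Let $U\subset S^2$ be an open disk of area $\Phi$ that consists of regular values and whose closure misses the value at infinity. The fibers $\ell_y=\mathbf n^{-1}(y)$, $y\in U$, have a common link type $\mathcal L$, say with $k$ components, and any two of them have linking number $Q$. Let $\ul(\mathcal L)$ be the least number of crossing changes that turn $\mathcal L$ into an unlink. By reflecting space we may assume that $Q\ge0$.

The coarea formula gives \eqref{coarea}, so \eqref{mean} holds. The link $L=\ell_y\cup-\ell_{y'}$ bounds $k$ disjoint annuli, namely the preimage of an arc in $U$. So $k$ oriented band moves turn it into the $k$-component unlink, which has $\nu=-k$. By (F1), $\nu(L)\ge-2k$ and $\nu(\mathcal L)\le-k+2\ul(\mathcal L)$. Therefore
$$
2Q=\Delta_s(L)-\nu(L)+2\nu(\mathcal L)\le\Delta_s(L)+4\ul(\mathcal L).
$$
Finally $|B|\le\frac12|\nabla\mathbf n|^2$, which gives $\|B\|_1^{1/2}\|B\|_2\le\mathcal{E}(\mathbf n)/(2\sqrt2)$. This proves the following theorem.

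\begin{theorem}\label{T3}
Let $\mathbf n$, $\Phi$ and $\mathcal L$ be as above, and let $Q$ be the Hopf invariant of $\mathbf n$. Then
$$
|Q|\le2\ul(\mathcal L)+20\,\Phi^{-3/2}\mathcal{E}(\mathbf n).
$$
In particular, if $\Phi$ is bounded below and $\mathcal{E}(\mathbf n)=O(|Q|^{3/4})$, then $\ul(\mathcal L)\ge|Q|/2-O(|Q|^{3/4})$.
\end{theorem}

A field of large charge and nearly least energy is thus heavily knotted or linked, provided that it has a regular core carrying a definite amount of flux. We do not prove that the actual minimizers are smooth or that they have such a core.

Two questions about flux tubes are not settled here. First, $s$ and $\sigma$ are bounded on the twist knots, so Theorem \ref{T1} gives no growth for their least energy. Diao's theorem \cite{D2} suggests that every alternating knot with crossing number $n$ has energy at least a constant times $n^{4/3}$. Second, Moffatt also allows real values of $h$. If $h$ is irrational, the field lines other than the core never close, and the arcs needed to close them have lengths that the energy does not control. We expect $|h|^{4/3}$ to be the right order in that case too, but our argument does not reach it, even for the unknot.

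\end{document}
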